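# Non-uniqueness for the nonlinear dynamical Lamé system in $C^{1,\alpha}$ for every $\alpha<1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlinear dynamical Lamé system on $\mathbb T^d$, $d=2,3$. Mao and Qu found small data with infinitely many $C^{1,\alpha}$ solutions for $\alpha<\frac1{30}$ when $d=2$, and for $\alpha<\frac1{60}$ when $d=3$. We extend this to all $\alpha<1$, with one family of solutions for all exponents. In two dimensions the range is optimal, because small $C^{1,1}$ solutions are unique. The proof replaces convex integration by a cascade of parametric resonances inside a longitudinal plane wave.

## 1. Introduction

This paper concerns the following problem on $[0,T]\times\mathbb T^d$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$, $\mu>0$ and $\lambda+\mu>0$:
$$
\begin{cases}\partial_{tt}u-\mu\Delta u-(\lambda+\mu)\nabla\operatorname{div}u+N(u)=0,\\ (u,\partial_tu)|_{t=0}=(u_0,u_1),\end{cases}
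\qquad N(u)=\operatorname{div}\big(|\nabla u|^2\mathrm{Id}-(\nabla u)^\top\nabla u\big).\tag{1.1}
$$

**Definition 1.1.** A map $u\in C^1([0,T]\times\mathbb T^d;\mathbb R^d)$ is a *weak solution* if it takes the initial data and satisfies (1.1) in the sense of distributions.

The definition in [MQ1] also lists $H^2$ conditions. The solutions there are obtained as $C^{1,\alpha}$ limits, and those conditions are not verified for them. We do not impose them.

The nonlinearity satisfies the null condition, which for related systems gives long-time existence of small smooth solutions [A, S]. Rough solutions behave differently. Using the convex integration method of De Lellis and Székelyhidi [DS], Mao and Qu [MQ1] proved non-uniqueness for (1.1) in $C^{1,\alpha}$, with $\alpha<\frac1{30}$ for $d=2$ and $\alpha<\frac1{60}$ for $d=3$. These are the best exponents we know of for this system.

The same authors constructed nonzero $C^1$ solutions with zero data in planar elastodynamics [MQ2]. For the incompressible and compressible Euler equations, convex integration reaches every exponent below $\frac13$ [I, MQ3].

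### 1.1. Main results

**Theorem 1.2.** *Let $d\in\{2,3\}$, $\mu>0$, $\lambda+\mu>0$ and $T>0$. There are initial data for which (1.1) has uncountably many weak solutions in*
$$\bigcap_{0<\alpha<1}C^{1,\alpha}([0,T]\times\mathbb T^d).$$
*One of them is a plane wave $\phi(\sqrt{\lambda+2\mu}\,t-x_1)e_1$, and the others differ from it by $C^{1,1}$ maps. Given $\alpha<1$ and $\delta>0$, we can arrange that all of them have $C^{1,\alpha}$ norm at most $\delta$.*

The next statement follows from classical hyperbolic theory. It shows that Theorem 1.2 is sharp in two dimensions.

**Theorem 1.3.** *Let $d=2$. There is $\delta_0(\lambda,\mu)>0$ such that two weak solutions in $C^{1,1}([0,T]\times\mathbb T^2)$ with the same data coincide, provided one of them satisfies $|\nabla u|\le\delta_0$.*

We do not decide the endpoint $\alpha=1$ for $d=3$, where the system is not hyperbolic (see the Appendix). Our data are not smooth, and we do not decide whether smooth data can have several $C^{1,\alpha}$ solutions with $\alpha$ close to $1$.

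The plane wave oscillates in a sequence of thin slabs that accumulate at a characteristic plane. Each slab exponentially amplifies transverse waves of one frequency. The amplified waves generate a longitudinal wave, which travels with the slab and accumulates in time. Its interaction with the background seeds the next slab, at a much lower frequency. A perturbation can therefore enter from infinite frequency while remaining very small.

Several ingredients have precedents.

- Amplification by oscillating non-Lipschitz coefficients is due to Colombini, De Giorgi and Spagnolo [CDS]. Colombini, Jannelli and Spagnolo [CJS] used it to prove non-uniqueness for linear equations.
- Inverse cascades yield non-uniqueness for fluid equations in [CP, C, HQSZ]. The closest in design is the Navier–Stokes construction [HQSZ]. It also combines linear growth, a quadratic response interacting with the background, and adjoint test functions.
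- Prescribing a stress by modulating fast waves comes from convex integration.
- Correcting a very accurate approximate solution by a crude energy estimate follows Grenier [G]. Our weight is related to Alinhac's [A].

### 1.2. Organization of the paper

Section 2 fixes the parameters and states two main propositions. Section 3 constructs the perturbation, and Section 4 estimates and reduces its error. Section 5 passes to exact solutions and proves the theorems. The Appendix records the hyperbolic theory that we use.

## 2. Outline of the induction scheme

Until Section 5.2 we take $d=2$. Rescaling $t$ and $u$, we may assume $\lambda+2\mu=1$. Then $0<\mu<1$. Put $\nu=1-\mu$, $\Box=\partial_t^2-\Delta$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The equation becomes
$$\mathcal F(u):=\Box u+\nu\nabla^\perp\operatorname{curl}u+N(u)=0,\qquad N(u)=(\nabla^\perp u^k\cdot\nabla)\nabla^\perp u^k.\tag{2.1}$$
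With $\sigma=t-x_1$, every map $\phi(\sigma)e_1$ with $\phi\in C^1$ is a solution.

Fix a small $p_0$ such that $m_0=\mu+p_0\notin\{\frac14,\nu\}$. Then the constants
$$c_0=\sqrt{m_0/\nu},\qquad d_0=\frac1{4m_0}-1,\qquad c_*=\frac{c_0^2-1}{2d_0}$$
are nonzero. Let $q_0$ be a large integer, and set
$$\eta_q=2^{q!},\quad \varepsilon_q=e^{-\eta_{q-2}},\quad \ell_q=\eta_{q-1}^{-8},\quad \sigma_q=\sum_{j\ge q}\ell_j,\quad I_q=[\sigma_{q+1},\sigma_q].$$
The growth rate $\gamma_q$ in the slab $I_q$ is defined by
$$\eta_q\,\varepsilon_{q+1}^2\,e^{\gamma_q\ell_q}=\varepsilon_q,\qquad\text{so that}\quad\gamma_q=(2+o(1))\eta_{q-1}^9=\eta_q^{o(1)}.\tag{2.2}$$
Here $o(1)$ tends to zero as $q_0\to\infty$, uniformly in $q\ge q_0$ and in the depth $Q$ introduced below. Constants $C,c>0$ depend only on $\mu$ and $p_0$.

Let $\varphi_q=c_0\eta_q(\sigma-\sigma_{q+1})$. Choose cutoffs $0\le\xi_q\le1$, supported in $I_q$ and equal to $1$ except within $\eta_q^{-1/2}$ of its endpoints, with $|\xi_q^{(j)}|\le C_j\eta_q^{j/2}$. For $Q>q_0+1$ define on $[0,2\pi]$
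$$p=p_0+\sum_{q=q_0}^Q\frac{\gamma_q}{d_0c_0\eta_q}\,\xi_q\sin2\varphi_q-c_Q\,b.$$
Here $b$ is a fixed bump function supported in $(3,4)$, and the constant $c_Q$ gives $p$ mean zero. Extend $p$ periodically and put $\bar u_Q=-e_1\int_0^\sigma p$, so that $\partial_1\bar u_Q^1=p$. For every $\alpha<1$,
$$\|p\|_{C^\alpha}\le C|p_0|+C\sum_{q\ge q_0}\gamma_q\eta_q^{\alpha-1}<\infty.\tag{2.3}$$

Put $N_q=\exp(\log^3\eta_q)$. The next two propositions hold for small $p_0$, large $q_0$, and every $Q>q_0+1$.

**Proposition 2.1 (Approximate solution).** *On $[0,1]\times\mathbb T^2$ there are a smooth force $f_Q$ with $|f_Q|\le\varepsilon_Q$ and a map $\tilde w$ with zero Cauchy data, both supported in $\sigma_{Q+1}\le\sigma\le2$ modulo $2\pi$, with the following properties.*

1. *$\|\tilde w\|_{C^8}\le\varepsilon_{q_0}^{1/2}$.*
2. *Let $e=\mathcal F(\bar u_Q+\tilde w)-f_Q$ and $j\le4$. Then $|\nabla^je|$ is at most $Ce^{-N_q/2}$ on $I_q$, at most $Ce^{-N_{q_0}/2}$ on $[\sigma_{q_0},1]$, and at most $\varepsilon_{q_0}$ on $[1,2]$.*
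3. *For $q_0<q<Q$, the $\eta_q$-th Fourier coefficient of $\partial_2\tilde w$ in $x_2$ has modulus at least $c\varepsilon_q$ when $1/q\le t\le1$ and $\sigma_q-1/\gamma_q\le\sigma\le\sigma_q$.*

**Proposition 2.2 (Exact solution).** *There is a smooth solution $u_Q$ of $\mathcal F(u_Q)=f_Q$ on $[0,1]\times\mathbb T^2$ with the Cauchy data of $\bar u_Q$. The map $z=u_Q-\bar u_Q-\tilde w$ satisfies $\|z\|_{C^2}\le C\varepsilon_{q_0}$, and $|\nabla z|\le\varepsilon_q^2$ on $I_q$ for $q_0\le q\le Q$.*

## 3. Construction of the perturbation

### 3.1. Reduction to an ordinary differential system

A prime denotes $\partial_\sigma$. We have $\mathcal F(\bar u_Q+w)=Lw+N(w)$, where
$$Lw=\Box w+\nabla^\perp(\nu\operatorname{curl}w+p\,\partial_2w^1)+2p'\,\partial_2w^1e_2.$$
We work in the coordinates $(\sigma,t,x_2)\in[0,2]\times\mathbb R\times\mathbb T$. At fixed $\sigma$, take the Laplace transform in $t$ on the line $s=1+i\omega$, and Fourier series in $x_2$ with frequency $\eta$. The original derivatives $\partial_t,\partial_1,\partial_2$ become $s+\partial_\sigma$, $-\partial_\sigma$, $i\eta$. Write
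$$m=\mu+p,\qquad \Lambda=|s|+|\eta|,\qquad\kappa=\frac{s^2+\eta^2}{2s},\qquad\text{so that}\quad \operatorname{Re}\kappa\ge\frac{\eta^2}{2|s|^2}.$$

For $\eta\ne0$ let $X=(f,h,\theta)=(\hat w^1,i\eta\hat w^2,\widehat{\operatorname{div}w})$. Taking the first component and the divergence, we find that $Lw=S$ is equivalent to
$$
\begin{aligned}f'&=h-\theta,\\ \nu h'&=-(s^2+m\eta^2)f-2s(h-\theta)+\hat S_1,\\ \theta'&=-\kappa\theta+s^{-1}\eta^2p'f+(2s)^{-1}\widehat{\operatorname{div}S}.\end{aligned}\tag{3.1}
$$
For $\eta=0$ the equations are
$$(2s\partial_\sigma+s^2)\hat w^1=\hat S_1,\qquad(\nu\partial_\sigma^2+2s\partial_\sigma+s^2)\hat w^2=\hat S_2.$$
Their characteristic roots are $-s/2$ and $-s/(1\pm\sqrt\mu)$, so their Green functions are bounded. All estimates below for nonresonant modes thus hold trivially when $\eta=0$.

Let $L^{-1}S$ be the solution that vanishes at $\sigma=0$. This operator preserves support in $t\ge0$. Indeed, fix $\eta$ and $Q$, and let $\operatorname{Re}s\ge1$. In the variables $(sf,h,\theta)$, the matrix of (3.1) is $s\mathsf M+O(1)$, where $\mathsf M$ is constant with the distinct negative eigenvalues $-\frac12$ and $-1/(1\pm\sqrt\mu)$. The propagator is therefore holomorphic and bounded in this half-plane, and the Paley–Wiener theorem applies.

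We next separate the longitudinal mode. Put $\mathcal D=\nu(s^2-\eta^2)^2+4ps^2\eta^2$. Since $p$ is small, $|\mathcal D|\ge c\Lambda^4$ when $\Lambda$ exceeds a constant $\Lambda_0$. Omitting the term with $p'$, the matrix of (3.1) has the eigenvalue $-\kappa$ with eigenvector $(A_1,A_2,1)$, where
$$A_1=\frac{2\nu s(s^2+\eta^2)}{\mathcal D},\qquad A_2=-\frac{4(\nu-p)s^2\eta^2}{\mathcal D}.$$
These satisfy $|A_j|+|\partial_pA_j|\le C|s|^j\Lambda^{-2}$. Set
$$F=f-A_1\theta,\qquad H=h-A_2\theta,\qquad Y=s\theta/\Lambda^2,\qquad\mathbf X=(F,H/\Lambda,Y).$$
For $\Lambda\le\Lambda_0$ set $\mathbf X=X$. The norms $|X|$ and $|\mathbf X|$ agree up to a factor $C\Lambda^2$. When $S=0$ and $\Lambda>\Lambda_0$,
$$
\begin{aligned}F'&=H-s^{-1}\eta^2A_1p'F+O(|p'||Y|),\\ \nu H'&=-(s^2+m\eta^2)F-2sH+O\big(|s||p'|(|F|+|Y|)\big),\\ Y'&=-\kappa Y+O\big(|p'|(|F|+|Y|)\big).\end{aligned}\tag{3.2}
$$
The factor $s^{-1}\eta^2A_1$ is bounded. It equals $2+O(|s|^2/\eta^2)$ when $|s|\le|\eta|$.

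### 3.2. Building blocks

Let $\mathbf U(\sigma,\tilde\sigma)$ be the propagator of $\mathbf X$.

**Lemma 3.1.** *For $\tilde\sigma\le\sigma$ in $I_q$,*
$$|\mathbf U(\sigma,\tilde\sigma)|\le M\exp\big\{(\Gamma+C\sqrt{\gamma_q|s|})(\sigma-\tilde\sigma)\big\},$$
*where we may take:*

- *(a) $M=\gamma_q^C$ and $\Gamma=\frac43\gamma_q$, for all $\eta$;*
- *(b) $M=\gamma_q^C$ and $\Gamma=0$, if $|\eta|\le\gamma_q^3$;*
- *(c) $M=C$ and $\Gamma=0$, if $|\eta|\ge\eta_q^2$.*

*On $[\sigma_{q_0},2]$ we have $|\mathbf U|\le C$.*

*Proof.* Write $\gamma=\gamma_q$. Note that $|p'|\le C\gamma$ on $I_q$.

**Step 1: a crude bound.** Let $\tilde H=H+sF/\nu$ and $\Omega^2=m\eta^2/\nu+\mu\omega^2/\nu^2$. By (3.2),
$$F'=\tilde H-\tfrac s\nu F+O(|p'||\mathbf X|),\qquad \tilde H'=-\tfrac s\nu\tilde H-\Omega^2F+O\big(\Lambda(1+|p'|)|\mathbf X|\big).$$
The energy $\mathcal E=|\tilde H|^2+\Omega^2|F|^2+\Lambda^2|Y|^2$ is comparable to $\Lambda^2|\mathbf X|^2$, and $\mathcal E'\le C(1+|p'|)\mathcal E$. Thus
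$$|\mathbf U|\le C\exp\Big(C\int(1+|p'|)\Big).$$
For $\Lambda\le\Lambda_0$ this is Gronwall's inequality. The last assertion follows, and so do all cases with $|s|\ge\gamma$. From now on $|s|\le\gamma$.

**Step 2: $|\eta|\le\gamma^3$.** Write (3.1) as
$$X'=(\mathsf M_0+(p-p_0)\mathsf M_1+p'\mathsf M_2)X,$$
with constant matrices of size at most $\gamma^C$. The substitution $X=(\mathrm{Id}+(p-p_0)\mathsf M_2)\tilde X$ removes $p'$ and gives $\tilde X'=(\mathsf M_0+O(\gamma^C/\eta_q))\tilde X$. Step 1, applied with $p\equiv p_0$, gives $|e^{\sigma\mathsf M_0}|\le\gamma^C$. Duhamel's formula and (2.2) now prove (b).

**Step 3: $|\eta|\ge\gamma^3$.** Put
$$\mathbf y=\big(e^pm^{1/4}F,\ \sqrt\nu\,e^pm^{-1/4}H/\eta\big),\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad K=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Then $|\mathbf y|+|Y|$ is comparable to $|\mathbf X|$, and (3.2) gives
$$
\begin{aligned}\mathbf y'&=\big(\eta\sqrt{m/\nu}\,J+\beta K\big)\mathbf y+O(|s||\mathbf y|+\gamma|Y|),\\ |Y|'&\le-\frac{\eta^2}{4|s|^2}|Y|+C\gamma|\mathbf y|,\end{aligned}\tag{3.3}
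$$
where
$$\beta=\Big(\frac1{4m}-1\Big)p'=2\gamma\xi_q\cos2\varphi_q+O(\gamma\eta_q^{-1/2}).$$
The damping rate of $Y$ is at least $\gamma^4/4$. Hence $|\mathbf y|+|Y|/\gamma$ grows at rate at most $|\beta|+C|s|$. The second line of (3.3) then gives the same bound for $|Y|$, without the factor $\gamma$. The mean of $2|\cos|$ is $4/\pi<4/3$, and $|s|\le\sqrt{\gamma|s|}$. This proves (a).

For (c), let
$$\tilde\varphi=\eta\int_{\sigma_{q+1}}^\sigma\sqrt{m/\nu},\qquad B=\int_{\sigma_{q+1}}^\sigma\beta e^{-2\tilde\varphi J}K.$$
Integration by parts gives $|B|\le C\gamma\eta_q/|\eta|\le C\gamma/\eta_q$. With $\mathbf y=e^{\tilde\varphi J}(\mathrm{Id}+B)\mathbf b$ we obtain $\mathbf b'=O(|s||\mathbf b|+\gamma|Y|)$. The preceding argument, applied to $\mathbf b$, proves (c). ∎

We call $\eta$ *resonant for $I_q$* if $0\le\eta-\eta_q\le2\eta_{q-1}$. Put $\mathbf e(\sigma)=(\cos\varphi_q,-\sin\varphi_q,0)$.

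**Lemma 3.2.** *Let $\eta$ be resonant for $I_q$ and $|s|\le\eta_{q-1}^3$. For $\tilde\sigma\le\sigma$ in $I_q$, the propagator $\mathbf V$ of $(\mathbf y,Y)$ satisfies*
$$\mathbf V(\sigma,\tilde\sigma)=e^{\gamma_q(\sigma-\tilde\sigma)}\Big(\mathbf e(\sigma)\otimes\mathbf e(\tilde\sigma)+O\big(\eta_{q-1}^{-5}+e^{-\gamma_q(\sigma-\tilde\sigma)}\big)\Big).$$

*Proof.* Write $\gamma=\gamma_q$. This time take
$$\tilde\varphi=\eta_q\int_{\sigma_{q+1}}^\sigma\sqrt{m/\nu}=\varphi_q+O(\gamma^2/\eta_q).$$
The mean of $2\cos2\varphi\,e^{-2\varphi J}K$ is $K$. Therefore
$$B=\int_{\sigma_{q+1}}^\sigma\big(\beta e^{-2\tilde\varphi J}K-\gamma K\big)=O(\gamma\eta_q^{-1/2}).$$
Substituting $\mathbf y=e^{\tilde\varphi J}(\mathrm{Id}+B)\mathbf b$ in (3.3) gives
$$\mathbf b'=\gamma K\mathbf b+O(\eta_{q-1}^3|\mathbf b|+\gamma|Y|).$$
Since $\eta_{q-1}^3\ell_q=\eta_{q-1}^{-5}$, the argument of Step 3 gives $|\mathbf b|\le Ce^{\gamma(\sigma-\tilde\sigma)}$ for data of norm one. The damping rate of $Y$ now exceeds $\eta_q$, so
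$$|Y|\le e^{-\eta_q(\sigma-\tilde\sigma)}+C\gamma\eta_q^{-1}e^{\gamma(\sigma-\tilde\sigma)}.$$
Insert both bounds in Duhamel's formula for $\mathbf b$. ∎

### 3.3. Transfer between consecutive slabs

Define
$$J_q=[\sigma_q-\tfrac14\ell_q,\ \sigma_q+\tfrac12\ell_{q-1}],\qquad G_q=\min\{1,e^{\gamma_q(\sigma-\sigma_q)}\},\qquad \Xi_q=G_q\,(i\cos\varphi_q,\,-c_0\sin\varphi_q).$$
In the next lemma we omit hats. The symbols $\lesssim$ and $O(\cdot)$ in it and its proof allow a factor
$$\mathfrak m(s)=C|s|^C\exp\big(C\eta_{q-2}^{-3}|s|^{1/2}\big).$$

**Lemma 3.3.** *Let $q_0<q<Q$, and let $\eta$ be resonant for $I_q$. Let $R(\sigma)$ be a smooth symmetric matrix supported in $J_{q+1}$, and let $W=-L^{-1}\operatorname{div}R$. Put*
$$\mathcal A=-\frac1s\int_{I_{q+1}}p'R_{11},\qquad \mathcal N=\gamma_{q+1}\int_{I_{q+1}}|R|+\gamma_q\int_{I_q}e^{-\gamma_q(\sigma-\sigma_{q+1})}|R|.$$
*Then*
$$
\begin{aligned}\big|\varepsilon_q^{-1}\varepsilon_{q+1}^2\,\partial_2W-\mathcal A\,\Xi_q\big|&\lesssim\eta_{q-1}^{-1}\mathcal N G_q&&\text{on }J_q\cap I_q,\\ \varepsilon_q^{-1}\varepsilon_{q+1}^2\,|\nabla W|&\lesssim(|\mathcal A|+\eta_{q-1}^{-1}\mathcal N)G_q&&\text{on }J_q.\end{aligned}
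$$

*Proof.* **Step 1: duality.** Let $v$ solve the adjoint system
$$
\begin{aligned}v_1'&=(s^2+m\eta^2)v_2-2p'\eta^2v_3,\\ \nu v_2'&=-v_1+2sv_2,\\ v_3'&=\kappa v_3-\nu v_2'/(2s).\end{aligned}\tag{3.4}
$$
The pairing $\mathcal P=v_1f+\nu v_2h+2sv_3\theta$ satisfies $\mathcal P'=v_2S_1+v_3\operatorname{div}S$. Here
$$S_1=R_{11}'-i\eta R_{12},\qquad \operatorname{div}S=-R_{11}''+2i\eta R_{12}'+\eta^2R_{22}.$$
For $\sigma_*$ to the right of $J_{q+1}$, integration by parts gives
$$\mathcal P(\sigma_*)=\int\Big[-(v_2'+v_3'')R_{11}-i\eta(v_2+2v_3')R_{12}+\eta^2v_3R_{22}\Big]d\sigma.\tag{3.5}$$

Suppose first that $|s|>\eta_{q-1}^3$. For terminal data of norm one at $\sigma_*\in J_q$, Lemma 3.1 and (3.4) bound $v,v',v''$ on $J_{q+1}$ by $(\eta_{q+1}e^{\gamma_q\ell_q})^C\mathfrak m(s)$. We use case (b) on $I_{q+1}$. Since $\exp(\eta_{q-2}^{-3}|s|^{1/2})$ exceeds every fixed power of $\eta_{q+1}e^{\gamma_q\ell_q}$, both claims follow from (3.5) and (3.1). From now on $|s|\le\eta_{q-1}^3$.

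**Step 2: the contribution of $I_q$.** Fix $\sigma_*\in[\sigma_{q+1}+0.6\ell_q,\sigma_q]$ and a unit covector $l$. Choose the terminal data so that $\mathcal P(\sigma_*)=l\cdot(\mathbf y,Y)(\sigma_*)$. Put
$$\mathcal G(\sigma)=e^{\gamma_q(\sigma_*-\sigma)},\qquad\mathcal G_0=\mathcal G(\sigma_{q+1}),\qquad(l_1,l_2,l_3)=l\,\mathbf V(\sigma_*,\sigma).$$
On $[\sigma_{q+1},\sigma_*]$ we have
$$v_1=e^pm^{1/4}l_1,\qquad v_2=\frac{e^pm^{-1/4}}{\sqrt\nu\,\eta}\,l_2,\qquad 2sv_3=-A_1v_1-\nu A_2v_2+\frac{s\,l_3}{\Lambda^2}.$$
Lemma 3.2 gives $|v_j|\lesssim\eta^{1-j}\mathcal G$. With $c_1=e^{p_0}m_0^{1/4}$, it also gives
$$\eta^2v_3(\sigma_{q+1})=-c_1\mathcal G_0\big(l\cdot\mathbf e(\sigma_*)+O(\eta_{q-1}^{-5})\big).\tag{3.6}$$

By (3.4), $|v_2'|\lesssim\mathcal G$ and $|v_1'|+|v_2''|\lesssim\eta\mathcal G$. For $j=1,2$ we also have
$$(\partial_\sigma-\kappa)v_3^{(j)}=-\nu v_2^{(j+1)}/(2s).$$
Integrate this backward from $\sigma_*$ with $j=1$. Since $\operatorname{Re}\kappa\ge\eta^2/(2|s|^2)$, we get $|v_3'|\lesssim\mathcal G/\eta$ for $\sigma\le\sigma_*-\ell_q/20$. The terminal value is at most $\eta^C\mathcal G$ and is damped by $e^{-\eta_q\ell_q/20}$, so it is negligible.

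Differentiating (3.4) and using $|p''|\le C\gamma_q\eta_q$ gives $|v_1''|+|v_2'''|\lesssim\eta^2\mathcal G$ on the same set. A second backward integration, with $j=2$, gives $|v_3''|\lesssim\mathcal G$ for $\sigma\le\sigma_*-\ell_q/10$.

Thus every coefficient in (3.5) is $O(\mathcal G)$ on $J_{q+1}\cap I_q$. This interval contributes $O(\gamma_q^{-1}\mathcal G_0\mathcal N)$.

**Step 3: the contribution of $I_{q+1}$.** Here $|p-p_0|\eta^4\le1$. Replacing $v_1$ by $v_1+2(p-p_0)\eta^2v_3$ removes $p'$ from (3.4) and leaves coefficients of size $O(\eta^2)$. Since $\ell_{q+1}=\eta_q^{-8}$, it follows that
$$|v|\lesssim\mathcal G_0,\qquad |v_2'|+|v_3'|\lesssim\eta^2\mathcal G_0,\qquad |v_3-v_3(\sigma_{q+1})|\lesssim\eta^2\ell_{q+1}\mathcal G_0.$$
Differentiating the last two equations of (3.4) gives
$$v_3''=-s^{-1}\eta^2p'v_3+O(\eta^4\mathcal G_0).$$
Hence $I_{q+1}$ contributes
$$-\eta^2v_3(\sigma_{q+1})\,\mathcal A+O\big(\eta^4(\ell_{q+1}+\gamma_{q+1}^{-1})\mathcal G_0\mathcal N\big).$$
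Combining this with Step 2, (3.6) and $|\mathcal A|\le C\mathcal N$, we obtain
$$(\mathbf y,Y)(\sigma_*)=c_1e^{\gamma_q(\sigma_*-\sigma_{q+1})}\big(\mathcal A\,\mathbf e(\sigma_*)+O(\eta_{q-1}^{-1}\mathcal N)\big).\tag{3.7}$$

**Step 4: the gradient.** Let $\mathcal B=e^{\gamma_q\ell_q}(|\mathcal A|+\eta_{q-1}^{-1}\mathcal N)$. By (3.7), and by Lemma 3.1(c) on $I_{q-1}$,
$$|f|+|\mathbf X|\lesssim\mathcal BG_q\qquad\text{on }[\sigma_{q+1}+0.6\ell_q,\sigma_{q-1}].$$
Integrating the equation for $\theta$ forward from the left endpoint gives $|\theta|\lesssim\gamma_q\mathcal BG_q$ on $J_q$. Consequently $f-F$ and $h-H$ are $O(\gamma_q\eta^{-2}\mathcal BG_q)$ there. Finally,
$$\partial_2W=(i\eta f,h),\qquad\partial_1W=(\theta-h,\ ih'/\eta).$$
Both claims follow from (3.7), (3.1) and (2.2). ∎

### 3.4. Definition of the perturbation

For a function $a(t)$ supported in $t\ge0$, set
$$[a]_\rho=\int|\hat a(1+i\omega)|\,e^{\rho|s|^{1/2}}d\omega.$$
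For a single Fourier mode in $x_2$, we apply this norm to its coefficient at fixed $\sigma$. Fix a compactly supported $\chi(t)$ of Gevrey order $\frac32$, equal to $1$ on $[0,1]$. The weight is submultiplicative, so $[\chi a\tilde a]_\rho\le C[a]_\rho[\tilde a]_\rho$ for $0\le\rho\le5$.

Let $\chi_0$ be a real function of the same Gevrey order, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. For $q_0<k\le q$ put
$$\chi_k(t)=\chi_0(k(k+1)t-k),\qquad a_{q,k}=(c_*^{-1}\partial_t)^{q-k}\chi_k,\qquad \eta_{q,k}=\eta_k+\dots+\eta_q.$$
Each $\eta_{q,k}$ is resonant for $I_q$. From $|\hat\chi_k(s)|\le C\exp(-c(|s|/k^2)^{2/3})$ we get $[a_{q,k}]_5\le e^{Cq^4}$.

The function $a_{q+1,k}$ is supported in $[\frac1{k+1},\frac1k]$, where $\chi=\chi_{q+1}=1$. Hence
$$c_*\,\chi\,a_{q+1,k}\,a_{q+1,q+1}=\partial_ta_{q,k},\qquad \eta_{q+1,k}-\eta_{q+1,q+1}=\eta_{q,k}.\tag{3.8}$$

Let $\mathcal R$ be the symmetric complex-bilinear form with $\mathcal R(w,w)=|\nabla w|^2\mathrm{Id}-(\nabla w)^\top\nabla w$ for real $w$. Its first entry is $\mathcal R_{11}(w,\tilde w)=\partial_2w\cdot\partial_2\tilde w$.

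Choose cutoffs $\psi_q(\sigma)$ supported in $J_{q+1}$ and equal to $1$ on $[\sigma_{q+1}-\frac15\ell_{q+1},\sigma_{q+1}+\frac25\ell_q]$. Choose also $\vartheta_q(\sigma)$, equal to $1$ for $\sigma\le\sigma_q-\frac14\ell_q$ and to $0$ for $\sigma\ge\sigma_q$. On each slab $I_k$, the $j$-th derivatives of these cutoffs can be taken to be $O(\ell_k^{-j})$.

We start the induction with
$$W_{Q,k}=\frac{\varepsilon_Q\,a_{Q,k}(t)}{\eta_{Q,k}}\,e^{i\eta_{Q,k}x_2}\,e^{\gamma_Q(\sigma-\sigma_Q)}\big(1-\chi_0(\gamma_Q(\sigma-\sigma_Q))\big)\,(\cos\varphi_Q,\ ic_0\sin\varphi_Q).$$
For $q_0<k\le q<Q$ we define, downward in $q$,
$$W_{q,k}=-L^{-1}\Big(2\chi\psi_q\operatorname{div}\mathcal R\big(W_{q+1,k},\overline{W_{q+1,q+1}}\big)+2\chi\,\mathcal R\big(W_{q+1,k},\overline{W_{q+1,q+1}}\big)\nabla\psi_q\Big).$$
That is, $W_{q,k}=-L^{-1}\operatorname{div}R_{q,k}$, where
$$R_{q,k}=2\chi\psi_q\,\mathcal R\big(W_{q+1,k},\overline{W_{q+1,q+1}}\big).$$
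By (3.8), this is a single mode of frequency $\eta_{q,k}$. Let $\rho_q=5-2^{1-q}$.

**Proposition 3.4 (Inductive proposition).** *For $q_0<k\le q\le Q$,*
$$
\begin{aligned}\big[\partial_2W_{q,k}-\varepsilon_qa_{q,k}\Xi_qe^{i\eta_{q,k}x_2}\big]_{\rho_q}&\le\eta_{q-1}^{-1/2}\varepsilon_qG_q&&\text{on }J_q\cap I_q,\\ [\nabla W_{q,k}]_{\rho_q}&\le e^{q^5}\varepsilon_qG_q&&\text{on }J_q.\end{aligned}
$$

*Proof.* Both bounds are immediate for $q=Q$. Assume them for $q+1$, and apply Lemma 3.3 to $R=R_{q,k}$. Then
$$[\mathcal N]_{\rho_{q+1}}\le Ce^{2(q+1)^5}\varepsilon_{q+1}^2.$$
The mean of $\cos2\varphi\,(\cos^2\varphi+c_0^2\sin^2\varphi)$ is $(1-c_0^2)/4$. Integrating the oscillatory terms by parts, we get
$$2\int_{I_{q+1}}\psi_q\,p'\,|\Xi_{q+1}|^2\,d\sigma=\frac{1-c_0^2}{2d_0}+O(\eta_q^{-1})=-c_*+O(\eta_q^{-1}).$$
The induction hypothesis and (3.8) now give
$$[\mathcal A-\varepsilon_{q+1}^2a_{q,k}]_{\rho_{q+1}}\le\eta_q^{-1/3}\varepsilon_{q+1}^2.$$
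Since $\mathfrak m(s)\le C^q\exp((\rho_{q+1}-\rho_q)|s|^{1/2})$, Lemma 3.3 yields the two estimates with constants
$$\eta_q^{-1/3}+C^qe^{2(q+1)^5}\eta_{q-1}^{-1}\le\eta_{q-1}^{-1/2},\qquad C^q(e^{Cq^4}+1)\le e^{q^5}.$$
∎

Put $W_q=\sum_{q_0<k\le q}(W_{q,k}+\overline{W_{q,k}})$, so that $W_{q_0}=0$. For $q_0\le q<Q$ define
$$S_q=-\operatorname{div}\big(\chi\psi_q\mathcal R(W_{q+1},W_{q+1})\big),\qquad V_q=L^{-1}S_q-W_q.$$
The frequencies of $V_q$ are the sums of two numbers $\eta_{q+1,k}$, their negatives, and the differences not used in $W_q$. Hence they satisfy
$$|\eta|\le2\eta_{q-1}\quad\text{or}\quad2\eta_{q+1}\le|\eta|\le3\eta_{q+1}.\tag{3.9}$$
The perturbation and the force are
$$w^0=\sum_{q_0<q<Q}\vartheta_{q-1}W_q+\sum_{q_0\le q<Q}\vartheta_qV_q,\qquad f_Q=S_{Q-1}.$$
The force is smooth, and $|f_Q|\le\varepsilon_Q$. The wave $W_Q$ enters only through $f_Q$.

## 4. Estimates on the error

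### 4.1. Weighted norms

For $\sigma=\sigma_{q+1}+\tau\ell_q\in I_q$ let
$$E(\sigma)=\varepsilon_{q+1}^{1-\tau}\varepsilon_q^\tau,$$
and put $E=\varepsilon_{q_0}$ on $[\sigma_{q_0},2]$. This function is nondecreasing, and $E'/E=(\frac12+o(1))\gamma_q$ on $I_q$.

Let $\rho(\sigma)$ start at $2$ and have slope $-C\sqrt{\gamma_q}$ on $I_q$ and $0$ on $[\sigma_{q_0},2]$, with $C$ from Lemma 3.1. Then $1\le\rho\le2$, because $\sum\ell_q\sqrt{\gamma_q}=o(1)$.

The function $\Theta(\Lambda)=\exp\sqrt{\log(e+\Lambda)}$ is concave and positive, hence subadditive. For $1\le r\le2$ define
$$\|w\|_r(\sigma)=\sum_{j\le8}\sum_\eta\int|\partial_\sigma^j\hat w|\,e^{\rho(\sigma)|s|^{1/2}+r\Theta(\Lambda)}d\omega.$$
For a source $S=(S_1,S_2)$, define $\|S\|_r^*$ in the same way, with $j\le7$ for $S_1$ and $j\le6$ for $S_2$.

If $r-r'\ge c(n+2)^{-2}$, any fixed power of $\Lambda$ is absorbed in passing from $r$ to $r'$ at the cost of a factor
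$$\mathfrak l_n=\exp\big(C\log^2(n+2)\big).$$
The first component of $N$ puts at most one $\sigma$-derivative on each factor, and the second puts at most two. Therefore
$$\|\chi\operatorname{div}\mathcal R(w,\tilde w)\|_{r'}^*\le\mathfrak l_n\|w\|_r\|\tilde w\|_r.\tag{4.1}$$

We also claim that, for $2.8\le a\le4$,
$$\|S\|^*_r\le E^a\ \text{ on }[0,2]\quad\Longrightarrow\quad\|L^{-1}S\|_{r'}\le\mathfrak l_nE^{a-o(1)}.\tag{4.2}$$
All sources here vanish for $\sigma\le\sigma_{Q+1}$. To prove (4.2), multiply the bounds of Lemma 3.1(a) over the slabs. Since $2.7/2>4/3$, for $\tilde\sigma\in I_j$ we obtain
$$|\mathbf U(\sigma,\tilde\sigma)|\le\gamma_j^C\Big(\frac{E(\sigma)}{E(\tilde\sigma)}\Big)^{2.7}e^{(\rho(\tilde\sigma)-\rho(\sigma))|s|^{1/2}}.$$
Now use $\gamma_j^C\le E(\tilde\sigma)^{-o(1)}$ and Duhamel's formula to bound $X$.

The equations (3.1) then bound seven $\sigma$-derivatives of $\theta$ and eight of $f$ and $h$. On $I_q$ this costs a factor $(\Lambda\eta_q)^C$. This proves (4.2).

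### 4.2. The first error

On $I_q$, omitting absent terms and $W_Q$, we have
$$w^0=\vartheta_qW_{q+1}+W_q+\vartheta_qV_q+W_{q-1}+V_{q-1}.$$
Up to factors $E^{-o(1)}$, these terms satisfy
$$
\begin{gathered}\|W_{q+1}\|_2\le\varepsilon_{q+1},\qquad\|W_q\|_2\le\varepsilon_{q+1}^{2(1-\tau)}\varepsilon_q^\tau,\\ \|V_q\|_2\le\varepsilon_{q+1}^2,\qquad\|W_{q-1}\|_2+\|V_{q-1}\|_2\le E^2.\end{gathered}\tag{4.3}
$$

To see this, first note that $W_{q+1}$ solves the homogeneous system on $J_{q+1}$, or is explicit. By Proposition 3.4, each mode of $S_q$ and its derivatives therefore has size $\varepsilon_{q+1}^2G_{q+1}^2$. The losses are powers of $\eta_{q+1}\Lambda$ and of $e^{q^5}$.

We may decrease the radius from $\rho_{q+1}>4$ to $2$. The remaining losses, including $e^{2\Theta(3\eta_{q+1})}$, are then at most $e^{\eta_{q-4}}$. This is $E^{-o(1)}$ on $I_{q+1}\cup I_q\cup I_{q-1}$. We follow $W_q$ and $V_q$ through these three slabs.

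- On $I_{q+1}$ the source grows at rate $2\gamma_{q+1}>\frac43\gamma_{q+1}$. By Lemma 3.1(a), both terms have size $\varepsilon_{q+1}^2G_{q+1}^2\le\eta_{q+1}^2E^2$.
- On $I_q$ the term $V_q$ is not amplified, by (3.9) and Lemma 3.1(b),(c). The term $W_q$ grows by at most $Ce^{\gamma_q\ell_q\tau}$, by Lemma 3.2. For $|s|>\eta_{q-1}^3$, use Lemma 3.1(a) and the decrease of the radius instead.
- On $I_{q-1}$ the term $W_q$ is not amplified, by Lemma 3.1(c).

Together with (2.2), this proves (4.3). In particular $\|w^0\|_2\le E^{1-o(1)}$. The same bounds hold after any fixed number of additional derivatives.

Let $e_0=Lw^0+\chi N(w^0)-f_Q$. Since $L(W_q+V_q)=S_q$, this error has only the following contributions on $I_q$. Sizes are again given up to $E^{-o(1)}$.

| Contribution | Support | Size |
|---|---|---|
| commutators of $L$ with $\vartheta_q$ | $\tau\ge\frac34$ | $\varepsilon_{q+1}$ |
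| uncancelled self-interaction of $W_q$ | $\tau\le\frac45$ | $\varepsilon_{q+1}^{4(1-\tau)}\varepsilon_q^{2\tau}$ |
| uncancelled self-interaction of $W_{q+1}$ | $\tau\ge\frac25$ | $\varepsilon_{q+1}^2$ |
| interaction of $W_q$ with $W_{q+1}$ | all $\tau$ | $\varepsilon_{q+1}^{3-2\tau}\varepsilon_q^\tau$ |
| products with $V_q$, $W_{q-1}$ or $V_{q-1}$ | all $\tau$ | $E^3$ |

Since $\varepsilon_q=\varepsilon_{q+1}^{o(1)}$, each size is at most $E^3$ on its support. Thus
$$\|e_0\|_2^*\le E^{3-o(1)}.\tag{4.4}$$

### 4.3. Proof of Proposition 2.1

We reduce the error by a finite iteration, using more steps in the thinner slabs. Define
$$\vartheta^{(n)}=\begin{cases}1,&n\le N_{q_0},\\ \vartheta_q,&N_q<n\le N_{q+1},\ q_0\le q\le Q,\\ 0,&n>N_{Q+1},\end{cases}$$
and set
$$D_n=-L^{-1}(\vartheta^{(n)}e_n),\qquad w^{n+1}=w^n+D_n,\qquad e_{n+1}=\chi\big(N(w^{n+1})-N(w^n)\big).$$
With $r_n=1+\frac1{n+2}$, we claim that
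$$\|D_n\|_{r_n}\le2^{-n}E^{2.8}.\tag{4.5}$$

For $n=0$ this follows from (4.4) and (4.2). If it holds up to $n$, then (4.1) gives
$$\|e_{n+1}\|^*_{(r_n+r_{n+1})/2}\le\mathfrak l_n2^{-n}E^{3.7}.\tag{4.6}$$
On $I_q\cap\operatorname{supp}\vartheta^{(n+1)}$ we have $n\le N_{q+1}$. Hence
$$\log\mathfrak l_n\le C\log^6\eta_{q+1}=o(\eta_{q-2}),$$
so $\mathfrak l_n=E^{-o(1)}$ there. The same holds on $[\sigma_{q_0},2]\cap\operatorname{supp}\vartheta^{(n+1)}$. Applying (4.2) proves (4.5) for $n+1$.

The iteration stops after finitely many steps. The resulting map $w$ is real, vanishes for $t\le0$, and satisfies
$$Lw+\chi N(w)-f_Q=\sum_n(1-\vartheta^{(n)})e_n.$$
On $I_q$ only indices $n>N_q$ occur. By (4.6), the $\|\cdot\|^*_1$ norm of the sum is at most $e^{-N_q/2}$ there. On $[\sigma_{q_0},2]$ the same bound holds with $q=q_0$.

Obtain $\tilde w$ by multiplying $w$ by a fixed cutoff that passes from $1$ to $0$ inside $1<\sigma<2$, and extending periodically. The additional error is $O(\varepsilon_{q_0}^{2.8})$. Since $\chi=1$ on $[0,1]$, properties 1 and 2 follow.

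On the set in property 3, the wave $W_{q,q}$ has $a_{q,q}=1$ and $|\Xi_q|\ge c$. It is the only mode of $W_q$ with frequency $\eta_q$. All terms other than $W_q$ are $O(\varepsilon_q^{3/2})$, by (4.3) and (4.5). Proposition 3.4 now gives property 3. ∎

## 5. Proof of the main theorems

### 5.1. Proof of Proposition 2.2

Let $u$ be the local smooth solution given by Theorem A.1. Put $\tilde u=\bar u_Q+\tilde w$, $z=u-\tilde u$ and $\partial=(\partial_t,\nabla)$. We work on an interval $[0,T']\subset[0,1]$ on which
$$\sum_{j\le4}\|\partial\nabla^jz(t)\|_{L^2}\le\delta_1,\tag{5.1}$$
with $\delta_1$ small and fixed. Then $\nabla u$ is small, and $\partial\nabla^jz$ is bounded for $j\le2$.

**Step 1: the weight.** On the fundamental domain $-4.5\le x_1\le2\pi-4.5$, define
$$\mathsf d=\max\{\sigma_{Q+1},\ \min(t-x_1,\ t+x_1+3)\},\qquad \mathcal H=K_0\exp\big(\log_+^2(1/\mathsf d)\big),\qquad\Phi=(2-t)\mathcal H.$$
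Here $K_0$ is a large constant, fixed before $q_0$. These functions are Lipschitz and periodic. For $a\ge0$ they satisfy, almost everywhere,
$$\partial_t(\Phi+a\log\mathcal H)+|\nabla(\Phi+a\log\mathcal H)|=-\mathcal H,\qquad|\nabla\mathcal H|\le\mathcal H^{1.1}.\tag{5.2}$$
On $I_q$ we have
$$\log^2\eta_{q-1}\le\log(\mathcal H/K_0)\le64\log^2\eta_q,$$
and $\mathcal H=K_0$ for $1\le\sigma\le2$. It follows that $|\partial^j\tilde u|\le\mathcal H^{0.1}$ for $1\le j\le8$.

In this subsection write
$$\|v\|_a=\|e^\Phi\mathcal H^av\|_{L^2([0,T']\times\mathbb T^2)}.$$
Property 2 of Proposition 2.1 gives $\sum_{j\le4}\|\nabla^je\|_{0.5}\le C\varepsilon_{q_0}$.

Suppose that $y_{tt}-g^{ij}\partial_{ij}y=S$ with zero data, where $\frac\mu2\le g\le1$ and $|\partial g|\le C\mathcal H^{0.1}$. Multiply by $e^{2\Phi}\mathcal H^{2a}y_t$ and integrate. The energy flux is bounded by the energy density, because $g\le1$. For large $K_0$ and $a\in\{0,1\}$, (5.2) therefore gives
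$$\sup_t\|e^\Phi\mathcal H^a\partial y\|_{L^2}+\|\partial y\|_{a+0.5}\le C\|S\|_{a-0.5}.\tag{5.3}$$

**Step 2: a linear estimate.** Let
$$b^k=\nabla^\perp(u^k-\nu x_k),\qquad Pv=\Box v+(b^k\cdot\nabla)\nabla^\perp v^k.$$
By (2.1), $\mathcal F(u)=Pu$. Hence
$$Pz=-(\nabla^\perp z^k\cdot\nabla)\nabla^\perp\tilde u^k-e.\tag{5.4}$$
This equation and (5.1) give $|\partial b|+|\partial^2b|\le C\mathcal H^{0.1}$.

For $v$ with zero data, put $\theta=\operatorname{div}v$ and $\zeta=b^k\cdot\nabla v^k$. Direct calculation gives
$$
\begin{aligned}\Box v&=Pv-\nabla^\perp\zeta+O(\mathcal H^{0.1}|\nabla v|),\\ |\Box\theta|+|\zeta_{tt}-g^{ij}\partial_{ij}\zeta|&\le C|\nabla Pv|+C\mathcal H^{0.1}(|\partial\nabla v|+|\nabla v|),\end{aligned}
$$
where
$$g^{ij}\partial_{ij}=\Delta-b_i^k\partial_i\partial_k^\perp,\qquad g=\mu\,\mathrm{Id}+O(|\nabla u|).$$
Apply (5.3) to $v$ with $a=1$, and to $\theta$ and $\zeta$ with $a=0$. This yields
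$$
\begin{aligned}\|\partial v\|_{1.5}&\le C\big(\|Pv\|_{0.5}+\|\nabla\zeta\|_{0.5}\big),\\ \|\partial(\theta,\zeta)\|_{0.5}&\le C\big(\|\nabla Pv\|_{-0.5}+\|\partial\nabla v\|_{-0.4}+\|\nabla v\|_{-0.4}\big).\end{aligned}
$$
Next, $\zeta=\nu\operatorname{curl}v+O(|\nabla u||\nabla v|)$. The div–curl identity in $L^2$, applied to $e^\Phi\mathcal H^{0.4}\partial v$, gives
$$\|\partial\nabla v\|_{0.4}\le C\big(\|\partial(\theta,\zeta)\|_{0.4}+\|\partial v\|_{1.5}\big).$$
Since $\mathcal H\ge K_0$, the terms of index $-0.4$ can be absorbed. We conclude that
$$\|\partial\nabla v\|_{0.4}+\|\partial v\|_{1.5}\le C\big(\|Pv\|_{0.5}+\|\nabla Pv\|_{-0.5}\big).\tag{5.5}$$
By (5.3) and the unweighted div–curl identity, the same right side bounds
$$\sup_t\big(\|e^\Phi\partial v\|_{L^2}+\|\partial\nabla v\|_{L^2}\big).$$

**Step 3: closing the estimate.** Take $v=\nabla^jz$ with $j\le3$. After differentiating (5.4), every product of two derivatives of $z$ in $Pv$ or $\nabla Pv$ has a factor of order at most three. That factor is bounded by (5.1). Therefore
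$$|Pv|\le C\mathcal H^{0.1}\sum_{i=1}^4|\nabla^iz|+|\nabla^je|,\qquad|\nabla Pv|\le C\mathcal H^{0.1}\sum_{i=1}^5|\nabla^iz|+|\nabla^{j+1}e|.$$
Sum (5.5) over $j\le3$. For large $K_0$ the terms containing $z$ are absorbed on the left. Thus both the left side of (5.1) and $\sup_t\|e^\Phi\nabla z\|_{L^2}$ are at most $C\varepsilon_{q_0}$. For large $q_0$ this improves (5.1), and Theorem A.1 continues $u$ to $t=1$.

Suppose $|\nabla z|=a$ at a point of $I_q$. Since $|\nabla^2z|\le1$, we have $|\nabla z|\ge a/2$ on a spatial half-disc of radius $a/2$, on the side where $\sigma$ is smaller and the weight is larger. The weighted bound gives $a^2\le Ce^{-\mathcal H}$, so $a\le\varepsilon_q^2$. Finally, $|\nabla^2\tilde u|\le C\gamma_q$ on $I_q$, so (5.4) gives $|z_{tt}|\le C\varepsilon_{q_0}$. ∎

### 5.2. Proof of Theorem 1.2

Let $Q\to\infty$. By (2.3), $\bar u_Q$ converges in $C^1$ to a plane wave $\bar u$ that belongs to $C^{1,\alpha}$ for every $\alpha<1$.

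The differences $u_Q-\bar u_Q$ have zero data and $C^2$ norm at most $C\varepsilon_{q_0}^{1/2}$. A subsequence converges in $C^1$ to some $w\in C^{1,1}$. Since $f_Q\to0$ uniformly, $\bar u+w$ is a weak solution on $[0,1]\times\mathbb T^2$ with the data of $\bar u$.

By Propositions 2.1 and 2.2, for every $q>q_0$ the $\eta_q$-th Fourier coefficient of $\partial_2w$ is nonzero at some point with $t=1/q$.

If $T\le1$, choose $q>q_0$ with $1/q<T$. The solutions
$$\bar u+w(t,x_1,x_2+y),\qquad0\le y<2\pi/\eta_q,$$
are pairwise distinct on $[0,T]$ and have the same data.

If $T>1$, use instead $w(t-T+1,\,x_1-T+1,\,x_2+y)$, extended by zero for $t\le T-1$. The wave $\bar u$ is invariant under this translation, and $w$ has zero Cauchy data. Hence we again obtain solutions with the same regularity.

Smallness in a given $C^{1,\alpha}$ follows from (2.3), by taking $p_0$ small and then $q_0$ large. For $d=3$, extend the solutions independently of $x_3$, with third component zero. Undoing the rescaling completes the proof. ∎

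### 5.3. Proof of Theorem 1.3

Let $U_1,U_2$ be the Lipschitz vectors $(\nabla u,\partial_tu)$ of the two solutions, with $U_1$ corresponding to the small one. In the notation of the Appendix, $U=U_1-U_2$ satisfies
$$\partial_tU+\mathsf A_j(U_1)\partial_jU=\big(\mathsf A_j(U_2)-\mathsf A_j(U_1)\big)\partial_jU_2=O(|U|).$$
Theorem A.1(ii) and Gronwall's inequality give $U=0$. ∎

## Appendix. Hyperbolic structure

The vector $U=(\nabla u,\partial_tu)$ solves a first-order system $\partial_tU+\mathsf A_j(U)\partial_jU=0$, with $\mathsf A_j$ affine in $\nabla u$.

Let $d=2$. The spatial symbol of the operator $P$ in Section 5.1 is a rank-one perturbation of $|\xi|^2\mathrm{Id}$. Its eigenvalues are $|\xi|^2$ and $g(\xi,\xi)$, which are positive and distinct for small $\nabla u$.

Hence $\xi_j\mathsf A_j$ has the simple eigenvalues $\pm|\xi|$ and $\pm\sqrt{g(\xi,\xi)}$. It also has a two-dimensional kernel, because the block that maps $\nabla u$ to the velocity equation has rank two. So the following classical result applies; see [M, Chapter 7] and [T, Chapter 5]. Its periodic form has the same proof as the form on $\mathbb R^d$.

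**Theorem A.1.** *Suppose that the $\mathsf A_j$ are smooth on an open set $\mathcal O$. Suppose also that, for $U\in\mathcal O$ and $\xi\neq0$, the matrix $\xi_j\mathsf A_j(U)$ has real semisimple eigenvalues of constant multiplicity.*

*(i) For smooth periodic data with values in $\mathcal O$ and a smooth source, the quasilinear system has a unique local smooth solution. It continues as long as it stays in a compact subset of $\mathcal O$ and has bounded Lipschitz norm.*

*(ii) If $V$ is Lipschitz with values in a compact subset of $\mathcal O$, every Lipschitz $U$ satisfies, for $t\le T$,*
$$\|U(t)\|_{L^2}\le C_{V,T}\Big(\|U(0)\|_{L^2}+\int_0^t\|(\partial_t+\mathsf A_j(V)\partial_j)U\|_{L^2}\Big).$$

For $d=3$, the spatial symbol of (1.1) at $\nabla u=G$ is
$$\mu|\xi|^2\mathrm{Id}+(\lambda+\mu)\,\xi\otimes\xi+(|\xi|^2\mathrm{Id}-\xi\otimes\xi)G^\top.$$
For $\xi=e_3$ and $G=\delta(e_1\otimes e_2-e_2\otimes e_1)$, it has the eigenvalues $\mu\pm i\delta$. The three-dimensional system is therefore not hyperbolic in any neighbourhood of zero, and the proof of Theorem 1.3 does not extend to it.
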